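\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\lan{\langle}
\def\ran{\rangle}
\def\dag{\dagger}
\def\eps{\varepsilon}
\def\Tr{{\rm Tr}\,}
\def\E{\mathbb{E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Brightness of exciton condensates beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering amplitudes of dark and bright excitons obey $\Delta_e+\Delta_o=\Delta$. From this relation, mean-field theory predicts a visible ``gray'' condensate above a threshold density when the brightness-changing amplitude $\Delta_o$ is negative, and an invisible condensate when it is positive. We treat the same interaction without approximation, for excitons on a lattice with any finite bound on the occupancy, and prove that this criterion is reversed in a large sample. For $\Delta_o<0$, no equilibrium state has long-range coherence of bright excitons, to any order, whatever the density and temperature. The proof leaves out only first-order transition points, which form an at most countable set of dark-bright splittings and do not occur at zero temperature. In the ground state of an unpolarized sample, the number of bright excitons grows at most like the surface. For $\Delta_o>0$, dark condensation produces long-range coherence of bright exciton \emph{pairs}, with no additional density threshold.
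\end{abstract}

\maketitle

Light is the usual probe of an exciton gas, but it couples to only half of the exciton states. In GaAs heterostructures, the bright excitons, with spin $S=\pm1$, lie an energy $\eps>0$ above the dark ones, with spin $S=\pm2$. A dilute gas therefore condenses into dark states \cite{cbc}. Carrier exchange converts a dark pair into a bright pair, and this was predicted to give the condensate a bright component at higher density \cite{cc}. The spatial coherence seen in photoluminescence has been attributed to such a gray condensate \cite{alloing,vortex}.

Shiau, Combescot, Combescot, Dubin and Chang \cite{source} showed that the three amplitudes of the problem are tied by $\Delta_e+\Delta_o=\Delta$. They then minimized the mean-field energy of $N$ excitons in one orbital, at fixed numbers of carriers of each spin. For $\Delta_o>0$, they found a dark condensate. For $\Delta_o<0$, they found $(N-N_{th})/2$ condensed bright excitons above a threshold $N_{th}$. Optical observation of the condensate thus seemed to require $\Delta_o<0$.

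In this Letter, we keep this interaction and give up both the single orbital and the mean field. Our main result is that, for $\Delta_o<0$, the gray condensate is not a bulk phase at any temperature. Equilibrium condensates are made of $S=2$ excitons alone or of $S=-2$ excitons alone. We also show that, for $\Delta_o>0$, a dark condensate imprints its phase on pairs of bright excitons. Long-range optical coherence is thus found for the sign that was thought to forbid it.

Later work on the gray condensate has shown that dipolar correlations raise its threshold \cite{mazuz}. Spin-polarized condensates are known from mean-field studies without spin constraint \cite{fernandez,wu,source}, and mean-field theory is also used to analyze recent bilayer experiments \cite{qi}. That mixtures can demix is well known \cite{timmermans}. Exact results on bosons with spin include the polarization of their ground states \cite{eisenberg,katsura}. Loop expansions \cite{loops} give the decay of transverse correlations in magnets when a field selects one spin state \cite{bjornberg,lees}. No field selects between $S=2$ and $S=-2$ here, and the difficulty is to control the thermal mixtures of the two. To do so, we combine a loop expansion with Fortuin-Kasteleyn clusters \cite{FK}, and we borrow from Lebowitz \cite{lebowitz} the idea of comparing boundary conditions at a point where the free energy is differentiable. A counting argument based on Bose statistics completes the proof.

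\textbf{\textit{Model and results}}---We divide a $D$-dimensional sample into $L^D$ cells $x$. The boson operator $B_{sm}(x)$ destroys an exciton whose electron and hole spins have signs $s$ and $m$; so, $B_{\pm2}=B_{\pm\pm}$ and $B_{\pm1}=B_{\mp\pm}$. Each cell carries the interaction of Ref.~\cite{source}, Eq.~(13), and excitons hop between adjacent cells with amplitude $t>0$:
\begin{align}
H&=-tK+U+\eps N_b-\Delta_o\sum_xA_x^\dag A_x\,,\label{H}\\
K&=\sum_{\lan xy\ran,S}B_S^\dag(x)B_S(y)+h.c.\,,\nonumber\\
A_x&=B_2(x)B_{-2}(x)-B_1(x)B_{-1}(x)\,.\nonumber
\end{align}
$N_b$ counts the bright excitons. $U$ depends only on the total occupancies $n_x$,
\[
U=\sum_x\Big(\frac{\Delta}{2}n_x(n_x{-}1)-\mu n_x\Big)+\sum_{x<y}V(x{-}y)n_xn_y\,,
\]
with $\sum_x|V(x)|<\infty$, which allows the dipolar tail in 2D. A cell holds at most $q$ excitons, as expected from Pauli blocking. The integer $q\geq2$ can be as large as we wish. No coupling is assumed small.

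An \emph{equilibrium state} is a translation-invariant state of the infinite lattice that minimizes the free energy per cell at temperature $T=1/\beta\geq0$ (with $k_B=1$). Reversing all spins is a symmetry, so requiring zero mean electron and hole polarizations does not raise the minimum. Minimizers under this constraint, which is the one of Ref.~\cite{source}, are therefore included.

We use periodic samples, with $\beta=L$ when $T=0$, and set $p(\eps)=\lim_L(\beta L^D)^{-1}\ln\Tr e^{-\beta H}$. This function is convex, hence differentiable except at an at most countable set of $\eps$. At these points the bright density jumps.

\noindent{\bf\textit{Result (1)}}: \emph{Let $\Delta_o<0$, and let $p$ be differentiable at $\eps>0$. Let $b$ be any product of operators $B_S(x)$ whose spins are neither all $+2$ nor all $-2$. Then $\lan b\ran=0$ in every equilibrium state. At $T=0$, this holds for every $\eps>0$.}

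The choice $b=B_{\pm1}$ excludes the gray condensate. The choice $b=B_2(x)B_{-2}(y)$ excludes an unpolarized dark condensate. The emitted field being proportional to $B_{\pm1}$, products of $r$ bright operators exclude long-range $r$-photon coherence.

\noindent{\bf\textit{Result (2)}}: \emph{Let $\Delta_o\leq0$, in a cube with open boundaries and with $U$ any function of the $n_x$. Fix $N$, $N_2-N_{-2}$ and $M=N_1-N_{-1}$. In the thermal state, and in every ground state for $T=0$,}
\be
\lan N_b\ran\leq|M|+\frac{W+NT\ln4}{\eps}\,,\label{surface}
\ee
\emph{where $W=8Dqt\,L^{D-1}+|\Delta_o|q^2/4$.}

For $M=0$ and $T=0$, the bright number is thus $O(L^{D-1})$, whereas the mean-field value $(N-N_{th})/2$ grows as $L^D$. The bound comes from a trial state made of separate domains; see Supplemental Materials (2).

\noindent{\bf\textit{Result (3)}}: \emph{Let $\Delta_o>0$, and suppose that some equilibrium state has $\lan B_2\ran\neq0$ or $\lan B_{-2}\ran\neq0$. The state selected by a vanishing source on $B_2+B_{-2}$ then has no bright condensate, but has $\lan B_1(x)B_{-1}(x)\ran\neq0$.}

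We rely on three standard facts \cite{BR}.

\noindent(a) Every equilibrium state is a mixture of ergodic equilibrium states. In an ergodic state, the expectation of a product of local operators, each averaged over a large box, tends to the product of their expectations.

\noindent(b) Add the source $-h\sum_x(b_x+b_x^\dag)$, where $b_x$ is $b$ translated by $x$. Let $L\to\infty$ and then $h\to0^+$, along subsequences. The limit $\omega$ is an equilibrium state of $H$ that maximizes ${\rm Re}\lan b\ran$.

\noindent(c) For $\tau_i\geq0$ adding up to $\beta$, H\"older's inequality gives
\be
\Big|\Tr\prod_i\big(O_i\,e^{-\tau_iH}\big)\Big|\leq\Tr e^{-\beta H}\prod_i\|O_i\|\,.\label{holder}
\ee

Call $\psi$ the largest $|\lan b\ran|$ among equilibrium states. The global phase being free, (a) and (b) show that almost every ergodic component of $\omega$ has $\lan b\ran=\psi$. By (a), $\psi=0$ also means that $\lan b_x^\dag b_y\ran$ averages to zero over large distances in every equilibrium state.

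\textbf{\textit{Electron and hole lines}}---Let $J=-\Delta_o>0$. In one cell,
\be
A^\dag A=\frac{n(n-1)}{2}-\frac12\sum_{ss'mm'}B^\dag_{s'm}B^\dag_{sm'}B_{s'm'}B_{sm}\,.\label{exch}
\ee
Indeed, the terms with $s=s'$ or $m=m'$ count all pairs except $(2,-2)$ and $(1,-1)$, while the other terms convert these two pairs into each other. The last term of Eq.~(\ref{exch}) swaps the electrons of any two excitons in the cell, with an amplitude that does not depend on their spins. This is where $\Delta_e+\Delta_o=\Delta$ enters.

We include the source for $b$ and expand the partition function $Z_b$ in powers of $t$, of $h$ and of this swap. The trace is taken as $\sum_N(N!)^{-1}\sum_\xi\lan\xi|\cdots|\xi\ran$, with $|\xi\ran=B^\dag_{\xi_1}\cdots B^\dag_{\xi_N}|v\ran$, where $\xi_i=(x,s,m)$ and $|v\ran$ is the vacuum. A creation operator adds an entry to the list $\xi$. A destruction operator removes a matching entry in all possible ways. The final overlap is a sum over permutations.

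Each term is then a diagram $\Gamma$ in periodic imaginary time, in which an exciton is an electron line running along a hole line. Hops, swaps and sources carry the factors $t$, $J$ and $h$. Each line has a constant sign, and either closes on itself or ends on sources, which impose its sign. So,
\be
Z_b=\sum_\Gamma w(\Gamma)z_b(\Gamma)\,,\quad z_b=\sum_{\rm signs}e^{-\eps\int N_b\,d\tau}\,,\label{Z}
\ee
the sum over $\Gamma$ including the time integrals. The weight $w(\Gamma)$ contains $U+J\sum_xn_x(n_x-1)/2$ and the occupancy bound. It is nonnegative and independent of the signs.

If an electron line and a hole line spend a total time $\tau$ together, they contribute to $z_b$ the factor $e^{-\eps\tau}+(1-e^{-\eps\tau})\delta_{sm}$. We represent it by drawing \emph{rungs} at random, at rate $\eps$, between the two lines of each exciton, a rung forcing equal signs \cite{FK}. The weight of an allowed diagram with rungs no longer depends on its signs. Lines joined by rungs form \emph{clusters}. A cluster is \emph{pinned} if it touches a source, and \emph{free} otherwise.

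Let $d$ and $f$ be the products obtained from $b$ by changing all spins to $+2$ and to $-2$, respectively. The source $d$ gives Eq.~(\ref{Z}) with the same $w(\Gamma)$, and with $z_b$ replaced by $z_d$. For given $\Gamma$, summing over signs gives the rungs a law $\phi$, which has a factor 2 for each free cluster. This is a random-cluster measure on the finite graph of lines, with all source lines identified. It obeys the FKG inequality: two events that are both preserved by removing rungs are positively correlated \cite{FKG}.

With the source $b$, the rungs follow $\phi$ conditioned on the event $\mathcal A$ that no cluster touches source ends of opposite signs. In particular, $z_b=\phi(\mathcal A)z_d\leq z_d$. We write $\E$ for the average over diagrams, rungs and signs with the source $b$.

\textbf{\textit{Absence of a gray phase}}---We prove Result (1) in three steps.

\noindent(i) \emph{Pinned clusters of opposite signs rarely touch.} Call an exciton \emph{frustrated} if its two lines belong to such clusters. Let $\Phi$ be the frustrated time, summed over all excitons.

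Take one exciton of $\Gamma$ at one time. Let $\mathcal B$ be the event that its two lines are in different clusters, at least one of them free. With the source $d$, this exciton is bright with probability $\phi(\mathcal B)/2$. With the source $b$, the probability is $\phi(\mathcal B|\mathcal A)/2$ plus the probability of being frustrated. Both $\mathcal A$ and $\mathcal B$ are preserved by removing rungs; so, $\phi(\mathcal B|\mathcal A)\geq\phi(\mathcal B)$. Summing over excitons and times gives
\be
\partial_\eps\ln z_d\geq\partial_\eps\ln z_b+\E[\Phi|\Gamma]\,.\label{fkg}
\ee
For $\delta>0$, we use in turn $z_b\leq z_d$, Jensen's inequality, the convexity of $\ln z_d$ in $\eps$, and Eq.~(\ref{fkg}):
\begin{align*}
\ln\frac{Z_d(\eps+\delta)}{Z_b(\eps)}&\geq\ln\E\frac{z_d(\eps+\delta)}{z_d(\eps)}\geq\delta\,\E\,\partial_\eps\ln z_d\\
&\geq\delta\,\big(\partial_\eps\ln Z_b+\E\Phi\big)\,.
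\end{align*}
As $\ln Z_b$ also is convex,
\[
\delta\,\E\Phi\leq\ln Z_d(\eps{+}\delta)-2\ln Z_b(\eps)+\ln Z_b(\eps{-}\delta)\,.
\]
A source changes $\ln Z$ by $O(h\beta L^D)$ only. In the limit (b), $\E\Phi/\beta L^D$ is thus at most $[p(\eps+\delta)-2p(\eps)+p(\eps-\delta)]/\delta$. Since $p$ is differentiable at $\eps$, letting $\delta\to0$ yields
\be
\E\Phi/\beta L^D\to0\,.\label{rare}
\ee

\noindent(ii) \emph{A local probe sees only one pinned sign.} For $k\geq0$, choose translations $x_0,\ldots,x_k,y_0,\ldots,y_k$ such that the corresponding copies of $b$ act on disjoint sets of cells. For $j=0,\ldots,k$, consider
\be
X_j=b^\dag_{x_0}\,b_{y_j}\prod_{i=1}^kd^\dag_{x_i}\prod_{i\neq j}d_{y_i}\,.\label{probe}
\ee
The expansion of $\lan X_j\ran$ has nonnegative terms, in which some lines end on $X_j$ with prescribed signs. We call these ends \emph{probe ends}; they do not count as sources. The Appendix shows, from Eq.~(\ref{rare}), that diagrams having both a $+$ and a $-$ probe end in pinned clusters have a vanishing total weight in the limit (b). We discard them.

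\noindent(iii) \emph{Counting.} Each remaining diagram falls into one of two cases.

If no $-$ probe end is pinned, we flip all clusters that contain a $-$ probe end. These clusters are free. We get a diagram of equal weight for $Y_d=\prod_{i=0}^kd^\dag_{x_i}d_{y_i}$.

Otherwise no $+$ probe end is pinned. We then flip all clusters that contain a $+$ probe end, and get a diagram of equal weight for $Y_f=\prod_{i=0}^kf^\dag_{x_i}f_{y_i}$.

The image determines both $j$ and the original diagram. Take the first case. The creation ends that were $-$ are known, because they do not depend on $j$. Their lines do not reach a source, so they terminate exactly on the destruction ends that were $-$. Following these lines thus restores the signs of all destruction ends. This identifies $j$, since $b$ has ends of both signs while $d$ has not. We can then flip the clusters back. In the second case, we follow the $+$ lines instead.

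The $k+1$ probes therefore have disjoint images:
\be
\sum_{j=0}^k\omega(X_j)\leq\omega(Y_d)+\omega(Y_f)\,.\label{count}
\ee
The same argument applies with $f$ in place of $d$ in Eq.~(\ref{probe}).

We now average all $x_i$ and $y_i$ over a large box, overlapping positions being a vanishing fraction of the total. Let $I_k$ be the mean of $|\lan d\ran|^{2k}+|\lan f\ran|^{2k}$ over the ergodic components of $\omega$, with $I_0=2$. These components have $\lan b\ran=\psi$. Adding the two versions of Eq.~(\ref{count}) and using (a), we find
\be
(k+1)\,\psi^2I_k\leq2I_{k+1}\,.\label{moment}
\ee
So, $I_k\geq2\,k!\,(\psi^2/2)^k$. But $I_k\leq2\|d\|^{2k}$ for all $k$. This forces $\psi=0$.

At $T=0$, the energy is minimized by a state with all spins equal to $+2$; see Supplemental Materials (2). The function $p$ is then constant for $\eps>0$, so no splitting is left out. This proves Result (1).

The factor $k+1$ in Eq.~(\ref{moment}) is a Bose enhancement. An exciton added to the majority spin state can be exchanged with the $k$ others, while a minority carrier has to be recovered from its own line.

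\textbf{\textit{Coherent bright pairs}}---For $\Delta_o>0$, we use linear polarizations, as done for spin-1 atoms in Ref.~\cite{katsura}:
\[
B_{\pm2}=\frac{c_1\pm ic_2}{\sqrt2}\,,\quad B_{\pm1}=i\,\frac{c_3\pm ic_4}{\sqrt2}\,,\quad A=\frac12\sum_{a=1}^4c_a^2\,.
\]
In this basis, $-H$ has nonnegative off-diagonal elements. A condensate of $c_1$ has a nonzero amplitude for removing two dark excitons. These two can hop into the same cell and turn bright before being removed, and positivity prevents other processes from canceling this one. Supplemental Materials (3) makes this argument exact and proves Result (3).

By (a), the two-photon coherence $\lan B_1^\dag(x)B_{-1}^\dag(x)B_{-1}(y)B_1(y)\ran$ then has a nonzero long-distance average, although the one-photon coherence has none.

The proof gives no useful size for this effect. As an estimate only, the Bogoliubov approximation at $T=0$, for $n$ excitons per cell and kinetic energy $e_{\bf k}$, gives
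\[
|\lan B_1B_{-1}\ran|\simeq\frac1{L^D}\sum_{\bf k}\frac{\Delta_on}{4\sqrt{(e_{\bf k}+\eps)(e_{\bf k}+\eps+\Delta_on)}}\,.
\]
Pair creation by spin-changing collisions is familiar from atomic gases \cite{pairs}, and correlated photons have been predicted from bright condensates \cite{ye}. Earlier optical tests for a dark condensate use an external probe \cite{probes}, whereas the present signal is in the spontaneous emission.

\textbf{To conclude}, the relation $\Delta_e+\Delta_o=\Delta$ allows an exact treatment of condensate brightness on a lattice. For $\Delta_o<0$, it (i) excludes a bulk phase with bright coherence of any order and (ii) limits the bright population of the unpolarized ground state to a surface term. For $\Delta_o>0$, it (iii) turns dark condensation into coherence of bright pairs.

These statements concern the equilibrium of the effective Hamiltonian (\ref{H}). We have not determined the sign of $\Delta_o$, nor proved that dark condensation occurs. In 2D at $T>0$, where true long-range order is absent anyway, Eq.~(\ref{surface}) applies but algebraic bright correlations remain an open question. Small traps, pumping, strain and spin-orbit coupling can all escape Result (1), and they are the natural places to look for the origin of the observed one-photon coherence \cite{alloing,vortex}.

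\medskip
\textbf{APPENDIX}

We prove step (ii). Place the probe $X=X_j$ at time 0, and let $Q$ be a box of cells containing its support. Let $\nu$ be the weight, divided by $Z_b$, of the diagrams with pinned probe ends of both signs. Fix a small time $\theta<\beta$. The constants below may depend on $X$, $Q$ and the couplings, but not on $L$ or on $h\leq1$.

We first remove the diagrams in which a hop, a swap or a source touches $Q$ during $(0,\theta]$. By Eq.~(\ref{holder}), their weight is at most $\theta\|X\|$ times the sum of the norms of the terms of the Hamiltonian involved. We also remove those with a rung in this window. For given signs, rungs occur at rate $\eps$ on dark excitons; so, this weight is at most $\theta\eps q|Q|\,\|X\|$. The total loss is at most $C\theta$.

In the other diagrams, the excitons in $Q$ stay at rest during the window. Moreover, $Q$ is not full, because $X$ conserves the number of excitons in $Q$ and creates excitons in cells where it destroys none. By Supplemental Materials (1), any rearrangement of these excitons can be made by hops inside $Q$. We modify the window as follows.

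\noindent(1) We delete $X$. Each exciton that it destroyed is identified with one that it created with the same spins, and is carried by hops to its new cell. The other excitons end where they started.

\noindent(2) For each pair of excitons in $Q$, we bring the two into one cell, swap their electrons twice, and undo the hops. All lines return to their places, and every electron line in $Q$ has shared an exciton with every hole line in $Q$.

\noindent(3) The window is now crossed by a pinned $+$ line and a pinned $-$ line. If one is an electron line and the other a hole line, they are frustrated when they meet. If both are electron lines, we take any hole line in $Q$ and add a rung where it meets the one that has its sign. It becomes pinned, and is frustrated when it meets the other. Two hole lines are treated in the same way.

The result is an allowed diagram of $Z_b$, since only lines of equal signs have been joined. There are finitely many local situations, and we fix one sequence of moves for each. We let the times of the new vertices and of the rung run over fixed, separated subintervals of $(0,\theta]$.

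The frustrated time in the window is then bounded below by a positive constant depending on $\theta$. So is the ratio of the new integrated weight to the old weight, because $t$, $J$ and $\eps$ are positive and $U$ changes by a bounded amount. Each new diagram comes from a bounded number of old ones, as nothing has changed outside the window.

By invariance under space and time translations, the mean frustrated time in the window is $\theta|Q|\,\E\Phi/\beta L^D$. We end up with
\be
\nu\leq C\theta+C_\theta\,\frac{\E\Phi}{\beta L^D}\,.
\ee
Using Eq.~(\ref{rare}), and then letting $\theta\to0$, gives $\nu\to0$.

\medskip
\textbf{Supplemental Materials}

\textbf{(1) Rearranging excitons}

\emph{If a box is not full and $q\geq2$, hops inside it lead from any allowed arrangement of labeled excitons to any other.}

Give each cell $q$ slots, whose order is irrelevant. It is enough to interchange the contents of two slots in adjacent cells $u$ and $u'$, because these interchanges generate all permutations. If one slot is empty, a single hop does it. If both are filled and one of the two cells has a vacancy, two hops do it. Otherwise, we bring the nearest vacancy into one of the two cells by a chain of hops. As $q\geq2$, the exciton displaced from that cell can be taken different from the chosen one. We make the two hops and undo the chain.

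\textbf{(2) Bright number at fixed carrier spins}

Let $H_1=-tK+U$ act on $N$ spinless bosons, with lowest energy $E_1$ and partition function $Z_1$.

\emph{Lower bound.} In first quantization, $-tK+U$ acts on positions only and has nonpositive off-diagonal elements. Its minimum is reached on a nonnegative function, which can be symmetrized \cite{eisenberg}. As $-\Delta_oA^\dag A\geq0$, this gives
\be
H\geq E_1+\eps N_b\,.\label{lower}
\ee
Without spin constraint, $E_1$ is reached with all spins equal to $+2$, for open as well as periodic boundaries.

In the trace of $e^{-\beta(-tK+U)}$ over four spin states, each permutation has a nonnegative orbital factor, multiplied by 4 for each cycle. The partition function $Z(\eps)$ of $H$ in any spin sector thus obeys $Z(0)\leq4^NZ_1$.

\emph{Trial states.} Order the cells lexicographically. For each spinless occupation pattern, list the $N$ particles in that order. Give spin $+2$ to a first group, spin $-2$ to a second group, and spin ${\rm sgn}\,M$ to the last $|M|$ particles. The sizes of the first two groups are fixed by $N_2-N_{-2}$. This defines an isometry $\mathcal J$ into the sector, and we write
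\[
\mathcal J^\dag H\mathcal J=H_1+\eps|M|+R\,.
\]
Dark-bright conversion does not contribute to $R$, as it changes $N_b$. At most one cell holds both dark spins, and only one bright spin occurs. So, the diagonal of $R$ is at most $|\Delta_o|q^2/4$.

A hop between two cells keeps its spinless matrix element if all particles in the interval between these cells, ends included, belong to one group. Otherwise the element changes by at most $qt$, and the interval contains the last particle of the first or of the second group. A given cell lies in the interval of at most $\sum_{i=0}^{D-1}(L^i+1)\leq2DL^{D-1}$ bonds. With two such cells and two directions for each bond, a column of $R$ has at most $8DL^{D-1}$ nonzero off-diagonal elements. Since $R$ is symmetric, $\|R\|\leq W$.

The ground-state energy in the sector is therefore at most $E_1+\eps|M|+W$. With Eq.~(\ref{lower}), this gives Eq.~(\ref{surface}) at $T=0$. For $T>0$, the min-max principle gives $Z(\eps)\geq Z_1e^{-\beta(\eps|M|+W)}$, and convexity gives $\beta\eps\lan N_b\ran\leq\ln Z(0)-\ln Z(\eps)$. Equation (\ref{surface}) follows.

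\textbf{(3) Bright pairs for $\Delta_o>0$}

We apply (b) to $b=c_1$. The hypothesis of Result (3), and the symmetry between $c_1$ and $c_2$, give $\psi>0$. In the occupation basis of the $c_a$, the Hamiltonian with source is a diagonal operator minus an operator $G$ with nonnegative entries. In this part, $H$ includes the source.

\emph{Propagation of positivity.} Let $X$ and $O$ be local operators with nonnegative entries, such that $G-O$ also has nonnegative entries. Set
\[
g(\tau)=\Tr\big(Xe^{-\tau H}Oe^{-(\beta-\tau)H}\big)/\Tr e^{-\beta H}\,.
\]
Expand $\lan X\ran$ in powers of $O$ and $G-O$. All terms are nonnegative, and $\int_0^\theta g\,d\tau$ is the same sum weighted by the number $\ell$ of $O$ vertices in a time interval $\theta$ next to $X$. As $\ell\leq1+\ell(\ell-1)/2$, Eq.~(\ref{holder}) gives
\[
\int_0^\theta g\,d\tau\leq\lan X\ran+\tfrac12\theta^2\|X\|\,\|O\|^2\,.
\]
It also gives $|g'|\leq\|X\|\,\|[H,O]\|$. Hence $\lan X\ran\geq\theta\lan XO\ran-C\theta^2$ for $\theta\leq\beta$, with $C$ independent of $L$ and $h\leq1$. For small $\theta$, this shows that
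\be
\omega(XO)>0\quad\Longrightarrow\quad\omega(X)>0\,.\label{prop}
\ee

For occupation patterns $\eta,\eta'$ in a box $Q$, let $\rho(\eta',\eta)=\omega(|\eta'\ran\lan\eta|)$. This matrix is symmetric and has nonnegative entries. Suppose that $\tilde\eta$ follows from $\eta$ by a hop or a pair conversion inside $Q$. We use Eq.~(\ref{prop}) with $X=|\eta'\ran\lan\tilde\eta|$ and $O$ a small multiple of $|\tilde\eta\ran\lan\eta|$. It shows that $\rho$ stays strictly positive under such a move of its second argument and, by symmetry, of its first.

\emph{Pair order.} By (a), $\omega(c_1(x)c_1(y))$ averages to $\psi^2$; so, it is positive for some $x\neq y$. An ergodic state with $\lan c_1\ran\neq0$ has a density below $q$. The probability that $Q$ is full thus tends to zero as $Q$ grows, and so does the contribution of full patterns to $\omega(c_1(x)c_1(y))$, by the Schwarz inequality.

For a large $Q$, we therefore have $\rho(\eta',\eta)>0$ for some $\eta$ that is not full, where $\eta'$ is $\eta$ with two excitons of type 1 removed. By part (1), we can bring these two into one cell and convert them to type 3, which gives a pattern $\tilde\eta$. Removing them from $\tilde\eta$ gives a pattern $\tilde\eta'$, which is a rearrangement of $\eta'$. Hence $\rho(\tilde\eta',\tilde\eta)>0$, and $\omega(c_3^2)>0$. As $\omega(c_4^2)\geq0$,
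\be
\omega(B_1B_{-1})=-\tfrac12\,\omega(c_3^2+c_4^2)\neq0\,.
\ee

\emph{No bright condensate.} We expand as for Eq.~(\ref{Z}), now with one line for each exciton. The vertex $\frac14\Delta_o\sum_{aa'}c_a^{\dag2}c_{a'}^2$ joins its two incoming lines to each other, and its two outgoing lines to each other, with a weight independent of their types.

Take the probe (\ref{probe}) with $c_3$ in place of $b$ and $c_1$ in place of $d$. The sources being of type 1, the line of type 3 that starts at $x_0$ must end at $y_j$. Changing its type to 1 does not lower the weight, and $j$ can be read from the image. Averaging as for Eq.~(\ref{moment}) gives
\[
(k+1)\,\psi^{2k}\,\overline{|\lan c_3\ran|^2}\leq\psi^{2k+2}
\]
for every $k$, the bar being the mean over ergodic components. So, $\lan c_3\ran=0$ in almost all of them, and the same holds for $c_4$. This completes the proof of Result (3).

\begin{thebibliography}{99}

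\bibitem{cbc} M. Combescot, O. Betbeder-Matibet, and R. Combescot, Phys. Rev. Lett. {\bf 99}, 176403 (2007).

\bibitem{cc} R. Combescot and M. Combescot, Phys. Rev. Lett. {\bf 109}, 026401 (2012).

\bibitem{alloing} M. Alloing {\it et al.}, Europhys. Lett. {\bf 107}, 10012 (2014).

\bibitem{vortex} R. Anankine {\it et al.}, Phys. Rev. Lett. {\bf 118}, 127402 (2017).

\bibitem{source} S.-Y. Shiau, M. Combescot, R. Combescot, F. Dubin, and Y.-C. Chang, {\it Scattering amplitudes for dark and bright excitons}, arXiv:1612.03787.

\bibitem{mazuz} Y. Mazuz-Harpaz, M. Khodas, and R. Rapaport, arXiv:1803.03918.

\bibitem{fernandez} J. Fern\'andez-Rossier and C. Tejedor, Phys. Rev. Lett. {\bf 78}, 4809 (1997).

\bibitem{wu} F.-C. Wu, F. Xue, and A. H. MacDonald, Phys. Rev. B {\bf 92}, 165121 (2015).

\bibitem{qi} R. Qi {\it et al.}, arXiv:2603.15443.

\bibitem{timmermans} E. Timmermans, Phys. Rev. Lett. {\bf 81}, 5718 (1998).

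\bibitem{eisenberg} E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. {\bf 89}, 220403 (2002).

\bibitem{katsura} H. Katsura and H. Tasaki, Phys. Rev. Lett. {\bf 110}, 130405 (2013).

\bibitem{loops} B. T\'oth, Lett. Math. Phys. {\bf 28}, 75 (1993); M. Aizenman and B. Nachtergaele, Commun. Math. Phys. {\bf 164}, 17 (1994); D. Ueltschi, J. Math. Phys. {\bf 54}, 083301 (2013).

\bibitem{bjornberg} J. E. Bj\"ornberg and D. Ueltschi, arXiv:1501.02109.

\bibitem{lees} B. Lees and L. Taggi, arXiv:2006.06654. Changing the type of an open line is also the starting point of that work.

\bibitem{FK} C. M. Fortuin and P. W. Kasteleyn, Physica {\bf 57}, 536 (1972); R. G. Edwards and A. D. Sokal, Phys. Rev. D {\bf 38}, 2009 (1988).

\bibitem{lebowitz} J. L. Lebowitz, J. Stat. Phys. {\bf 16}, 463 (1977).

\bibitem{BR} For (a) and (b), see R. B. Israel, {\it Convexity in the Theory of Lattice Gases} (Princeton, 1979), and O. Bratteli and D. W. Robinson, {\it Operator Algebras and Quantum Statistical Mechanics} (Springer), Secs.~4.3 and 6.2. For (c), see B. Simon, {\it Trace Ideals and Their Applications} (AMS, 2005).

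\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. {\bf 22}, 89 (1971); G. Grimmett, {\it The Random-Cluster Model} (Springer, 2006), Chap.~3.

\bibitem{pairs} H. Pu and P. Meystre, Phys. Rev. Lett. {\bf 85}, 3987 (2000); L.-M. Duan, A. S{\o}rensen, J. I. Cirac, and P. Zoller, {\it ibid.} {\bf 85}, 3991 (2000).

\bibitem{ye} J. Ye, T. Shi, L. Jiang, and C. P. Sun, arXiv:0802.1065.

\bibitem{probes} M. Combescot, R. Combescot, M. Alloing, and F. Dubin, arXiv:1307.1256; S.-Y. Shiau and M. Combescot, arXiv:1903.01259.

\end{thebibliography}
\end{document}
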